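\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{The magnitude function in the complex plane}
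\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the magnitude function of every compact subset of $\R^n$ is meromorphic in the whole complex plane, and we determine how fast it can grow. Let $n^*$ be the least odd integer $\geq n$. The Nevanlinna characteristic and the number of poles of modulus at most $r$ are $O(r^{n^*})$, uniformly over sets of bounded diameter. The exponent is optimal in every dimension. For $n\geq2$, the magnitude function of a generic smooth convex body has order exactly $n^*$, and for a generic centrally symmetric one the number of poles is comparable to $r^{n^*}$. This strengthens the continuation theorem of Gimperlein, Goffeng and Louca, and gives the order of growth in the pole counting problem of Gimperlein and Goffeng.
\end{abstract}

\maketitle

\section{Introduction}

Leinster's \emph{magnitude} \cite{Le} assigns an effective number of points to a metric space. For a finite set $F\subset\R^n$ it is the sum of the entries of the inverse of the positive definite matrix $(e^{-|x-y|})_{x,y\in F}$. For a nonempty compact set $X\subset\R^n$ it is the supremum over all finite subsets, see \cite{Mec}. The \emph{magnitude function} $\M_X(R)=\mathrm{mag}(R\cdot X)$, $R>0$, records this number at every scale.

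For smooth domains in odd dimensions, Gimperlein and Goffeng \cite{GG} continued $\M_X$ meromorphically to $\C$ and expanded it at $R=+\infty$ in curvature integrals. Gimperlein, Goffeng and Louca \cite[Theorems 1.1 and 2.1]{GGL}, using \cite{GGL2}, treated all dimensions and a class of manifolds. Their continuation is to $\C\setminus\{0\}$ and covers Euclidean domains and submanifolds with $C^0$ boundary. They reach the origin under an invertibility hypothesis which they leave open \cite[Section 7.2]{GGL}. On the real axis it is known that $\M_X(0+)=1$ \cite{BC}, and Pendyala \cite{P} has identified the right derivative at $0$.

These results do not bound the growth of the continuation. The poles of $\M_X$ are analogues of scattering resonances, and counting them is Problem A in \cite{GG}. We know of no earlier bound for their number in a general domain. Here we remove all assumptions on the compact set, include the origin, and find the optimal bound. In the plane the result reads as follows.

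\begin{thm}\label{plane}
Let $X\subset\R^2$ be a nonempty compact set.
\begin{enumerate}
\item[a)] $\M_X$ extends meromorphically to $\C$ and is holomorphic at $0$.
\item[b)] It has at most $C(1+r\diam X)^3$ poles in $|R|\leq r$, where $C$ is an absolute constant.
\item[c)] For a generic smooth convex domain the exponent $3$ cannot be lowered. For a generic centrally symmetric one there are at least $c_Xr^3$ poles in $|R|\leq r$ for all large $r$, with $c_X>0$.
\end{enumerate}
\end{thm}

The exponent exceeds the dimension because Huygens' principle fails in the plane. The kernel $\cosh(R|x|)$ links the two half-planes $\pm\re R>0$. In odd dimensions it is a superposition of exponentials $e^{Rx\cdot\xi}$ with $\xi$ on a sphere, whereas in even dimensions $\xi$ fills a ball.

\section{Overview and main results}

Put $n^*=n$ for odd $n$ and $n^*=n+1$ for even $n$. Let $N_X(r)$ be the number of poles of $\M_X$ in $|R|\leq r$, with multiplicity. The Nevanlinna characteristic is
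$$T(r,\M_X)=\frac1{2\pi}\int_0^{2\pi}\log^+|\M_X(re^{i\theta})|\,d\theta+\int_0^r\frac{N_X(s)}s\,ds,$$
and the order of $\M_X$ is $\limsup_{r\to\infty}\log T(r,\M_X)/\log r$.

Let $\K$ be the set of convex bodies in $\R^n$ which have $0$ as an interior point and a smooth boundary of positive Gauss curvature. Let $\K^+\subset\K$ consist of those with $X=-X$. Radial functions identify $\K$ and $\K^+$ with open subsets of $C^\infty(S^{n-1})$ and of its even subspace. A property is \emph{generic} if it holds on a countable intersection of dense open sets.

\begin{thm}\label{main}
Let $X\subset\R^n$ be nonempty and compact.
\begin{enumerate}
\item[a)] $\M_X$ extends meromorphically to $\C$. It has no poles with $|R|\diam X<c_n$, where $c_n>0$.
\item[b)] For all $r>0$,
$$N_X(r)+T(r,\M_X)\leq C_n(1+r\diam X)^{n^*}.$$
\item[c)] Let $n\geq2$. For generic $X\in\K$ all poles are simple and
$$\limsup_{r\to\infty}\frac{\log N_X(r)}{\log r}=n^*.$$
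In particular, $\M_X$ has order exactly $n^*$.
\item[d)] Let $n\geq2$. For generic $X\in\K^+$ all poles are simple, and there is $c_X>0$ such that $N_X(r)\geq c_Xr^{n^*}$ for all large $r$.
\end{enumerate}
\end{thm}

Theorem \ref{plane} is the case $n=2$. One consequence of finite order is an inverse result.

\begin{cor}
The zeros and poles of $\M_X$, with multiplicities, determine $\M_X$. For a smooth domain they therefore determine the volume, the surface area and all further coefficients of the expansion in \cite{GGL}.
\end{cor}

\begin{proof}
If $\M_X$ and $\M_Y$ have the same zeros and poles, then Hadamard's theorem gives $\M_X/\M_Y=e^P$ with a real polynomial $P$. For $R\geq1$ both functions lie between $1$ and $CR^n$, so $P$ is constant. Both equal $1$ at the origin, so $P=0$.
\end{proof}

\begin{example}
Two points at distance $1$ have magnitude function $2/(1+e^{-R})$, so b) is also optimal for $n=1$. Odd-dimensional balls have rational magnitude functions \cite{BC}, so the word ``generic'' cannot be dropped from c) or d).
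\end{example}

We now describe the proof and the origin of its ingredients. Section \ref{s3} combines Meckes's Hilbert space \cite{Mec} with the Fredholm argument of \cite{GGL}, modified by a rank one factor at the origin. Every pole is a \emph{resonance}, that is, a point where the magnitude operator is not invertible. Section \ref{s4} bounds a Fredholm determinant through singular values, following the strategy of Melrose \cite{Mel} for obstacles.

Section \ref{s5} shows that every symmetric convex body has at least $cr^{n^*}$ resonances, because the determinant is too large on the negative axis to have fewer zeros. Monotonicity in the domain along this axis goes back to Lax and Phillips \cite{LP}, and the use of determinant growth there is found in work of Christiansen \cite{C1,C2}. The difficulty is that small factors could cancel the large ones. Lemma \ref{mono} excludes this.

A resonance need not be a pole of the scalar function $\M_X$. Section \ref{s6} proves that generically it is one. This uses a Hadamard formula related to that of \cite{DFW}; see \cite{Xi} for generic simplicity of obstacle resonances. Finally, we obtain c) by the plurisubharmonic method of Christiansen and Hislop \cite{C1,CH}.

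\section{Weight distributions and meromorphic continuation}\label{s3}

Write $\mu=(n+1)/2$, $k_R(x)=e^{-R|x|}$ and $B_r=\{|x|\leq r\}$. Let $\omega_n$ be the volume of $B_1$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of distributions. For $\re R>0$,
\begin{equation}\label{ft}
\widehat{k}_R(\xi)=n!\,\omega_nR\,(R^2+|\xi|^2)^{-\mu}.
\end{equation}
We give $H^{-\mu}(\R^n)$ the inner product $(u,v)=\langle k_1*u,\bar v\rangle$ and let $\W(X)$ be the closed span of $\{\delta_x:x\in X\}$. For a convex body or a smooth domain, this is the space $\dot H^{-\mu}(X)$ of all elements supported in $X$.

A kernel $g$ with bounded form defines an operator $[g]$ on $\W(X)$ by $([g]\delta_y,\delta_x)=g(x,y)$. A function of one variable is read as $g(x-y)$. Put $\Z_X(R)=[k_R]$, without the factor $1/R$ used in \cite{GGL}. Define $\one\in\W(X)$ by $(u,\one)=\langle u,1\rangle$.

For $R>0$ the operator $\Z_X(R)$ is positive and invertible by \eqref{ft}. Moreover, $\M_X(R)$ is the supremum of $|\langle u,1\rangle|^2/(\Z_X(R)u,u)$ over finitely supported $u$. Hence
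$$\M_X(R)=(\Z_X(R)^{-1}\one,\one).$$

We shall also deform $X$. Let $\Phi$ be a smooth embedding of a neighbourhood of $X$ into $\R^n$, or a $\C^n$-valued map close to one. With $w^2=\sum w_j^2$, put
$$d_\Phi(x,y)=\sqrt{(\Phi x-\Phi y)^2},\qquad \Z_\Phi(R)=[e^{-Rd_\Phi}].$$
For real $\Phi$, push-forward is an isomorphism $\W(X)\to\W(\Phi X)$. It preserves $\langle u,1\rangle$ and identifies the forms of $\Z_\Phi(R)$ and $\Z_{\Phi X}(R)$.

\begin{lem}\label{hol}
For large $N$, the operator $\Z_\Phi(R)$ is bounded and depends holomorphically on $\Phi\in C^N$ and $R\in\C$. The difference $\Z_\Phi(R)-R\Z_\Phi(1)$ is holomorphic with values in the Schatten class $\mathfrak S_n$.
\end{lem}

\begin{proof}
A compactly supported kernel $|x-y|^mb(x,y,\frac{x-y}{|x-y|})$ with $m\geq1$ maps $H^{-\mu}$ to $H^{\mu+m-1}$, with norm controlled by finitely many derivatives of $b$. To see this, expand $b$ in a Fourier series in $(x,y)$ and use that a cut-off homogeneous function of degree $m$ has Fourier transform $O(|\xi|^{-n-m})$.

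Near the diagonal $d_\Phi$ has this form with $m=1$, and elsewhere it is smooth. The functions $\cosh(Rd)$, $d^{-1}\sinh(Rd)$ and $d^{-3}(\sinh(Rd)-R\sinh d)$ are entire in $(R,d^2)$. Both claims follow, since on a bounded set the embedding $H^{\mu+2}\to H^\mu$ has singular values $O(j^{-2/n})$.
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\C\one$. As $\Z_X(0)=\|\one\|^2\Pi$, the family
$$\A_X(R)=\big(\Pi+R^{-1}(1-\Pi)\big)\Z_X(R)$$
is entire.

\begin{proof}[Proof of Theorem \ref{main}a)]
We have $\Z_X(1)=1$, so $\A_X(R)-1$ is compact and $\A_X(1)=1$. By the analytic Fredholm theorem, $\M_X(R)=(\A_X(R)^{-1}\one,\one)$ is meromorphic on $\C$.

For $u\perp\one$, formula \eqref{ft} gives
\begin{equation}\label{coer}
(\Z_X'(0)u,u)=\lim_{R\downarrow0}R^{-1}(\Z_X(R)u,u)\geq\|u\|^2 .
\end{equation}
Also $\|\one\|\geq1$. Thus $\A_X(0)=\|\one\|^2\Pi+(1-\Pi)\Z'_X(0)$ is triangular with respect to $\C\one\oplus\one^\perp$, with diagonal blocks $\geq1$. It is therefore invertible, and $\M_X(0)=1$.

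If $X\subset B_1$, then $\Z_X$ is a compression of $\Z_{B_1}$. Hence $\|\A_X(0)^{-1}\|\leq C_n$, and $\|\A_X(R)-\A_X(0)\|\leq C_n|R|$ for $|R|\leq1$. So $\A_X(R)$ is invertible for $|R|<c_n$. Translation and scaling finish the proof.
\end{proof}

\begin{remark}
Problem 1 of \cite{GGL} asks whether the operator with kernel $|x-y|$, which is $-\Z_X'(0)$, is invertible. It is, as soon as $X$ contains two points $x\neq y$. It is a self-adjoint compact perturbation of $-1$. A null vector and $\delta_x+\delta_y$ would span a plane on which its form is nonnegative. This plane meets $\one^\perp$, contrary to \eqref{coer}.
\end{remark}

Define $\A_\Phi$ from $\Z_\Phi$ in the same way. By \eqref{coer} for $\Phi X$, the operator $\A_\Phi(0)$ is invertible for real $\Phi$, and hence for nearby complex $\Phi$. The regularized determinant
\begin{equation}\label{F}
F_\Phi(R)={\det}_n\big(\A_\Phi(R)\A_\Phi(0)^{-1}\big)
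\end{equation}
is holomorphic in $(\Phi,R)$, and $F_\Phi(0)=1$. Its zeros are the \emph{resonances} of $\Z_\Phi$, or of $\Phi X$ when $\Phi$ is real. Their orders are the multiplicities of Gohberg and Sigal \cite{GS}, which are unchanged under multiplication by invertible holomorphic families.

If $X=-X$, the subspace $\W^+(X)$ of even distributions contains $\one$ and reduces $\A_X$. The resonances of this restriction are called \emph{even}.

\section{The operator $\Z$ on an arbitrary compact set}\label{s4}

For a trace class operator $K$ with singular values $s_j$, put $L(K)=\sum_j\log(1+s_j)$. We use the standard inequalities \cite{GK,SS}
$$|\det(1+K)|\leq e^{L(K)},\qquad\|\det(1+K)(1+K)^{-1}\|\leq e^{L(K)},$$
and $L(K_1+K_2)\leq L(K_1)+L(K_2)$.

\subsection{Singular values}

\begin{lem}\label{rank}
Let $G(w)$ be $\cosh(R\sqrt{w^2})$ or $\sinh(R\sqrt{w^2})$. Suppose that $G(w-w')$ is holomorphic and bounded by $M$ on a product of two balls of radius $3\ell$ in $\C^{n^*}$. Then for each $N\geq1$, on the concentric balls of radius $\ell$, it is within $2M3^{-N}$ of a sum of at most $C_nN^{n^*-1}$ products of a holomorphic function of $w$ and one of $w'$.
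\end{lem}

\begin{proof}
Take the Taylor polynomial of degree $<N$ in $w$. The error bound is Cauchy's estimate. By \eqref{ft} in the odd dimension $n^*$ and analytic continuation, $(R^2-\Delta)^{(n^*+1)/2}G=0$. So every coefficient of this polynomial is a fixed linear combination of those coefficients whose degree in the last variable is at most $n^*$.
\end{proof}

The lemma is used through the following observation. Let $a\geq1$. Suppose that $\|K\|\leq e^a$ and that, for every $N\geq1$, the operator $K$ is within $e^{a-N}$ of one of rank at most $CN^{n^*-1}$. Summing over $N\geq C'a$ gives
\begin{equation}\label{tail}
\sum_{j>C''a^{n^*-1}}s_j(K)\leq\tfrac18,\qquad L(K)\leq C''a^{n^*}.
\end{equation}

For the rest of this section, $X\subset B_1$, $r\geq1$ and $Y=rX$. All operators act on $\W(Y)$. If $Y=-Y$, the same estimates hold on $\W^+(Y)$. Testing against $e^{-ix\cdot\xi}$, cut off at scale $r$, gives
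\begin{equation}\label{point}
|\hat u(\xi)|^2\leq Cr^n\|u\|^2\qquad(u\in\W(Y)),
\end{equation}
locally uniformly in $\xi$. In particular $\|\one\|^2\leq Cr^n$. Let $\Op(a)$ denote the compression of the Fourier multiplier $a(\xi)$.

\begin{lem}\label{sv}
\begin{enumerate}
\item[a)] For $|z|\leq3$, the operator $[\cosh(z|x|)]$ satisfies \eqref{tail} with $a=Cr$.
\item[b)] If $|a|\leq M$ and $a$ is supported in a fixed cube $Q$, then $L(\Op(a))\leq C_NM^{1/N}r^n$ for all $N\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), apply Lemma \ref{rank} with $\ell=3r$ and $M=e^{Cr}$. Cauchy's estimates control the derivatives of the error on $B_{2r}\times B_{2r}$, and passing to the operator norm costs a power of $r$.

For b), multiplication by a cut-off of $(x/r)^\alpha$ is bounded on $H^{-\mu}$ uniformly in $r$. Hence $\|\partial^\alpha\hat u\|_{L^2(Q)}\leq C_\alpha r^{|\alpha|}\|u\|$. Piecewise polynomial approximation on subcubes of side $h$ approximates the map $u\mapsto\hat u|_Q$ with rank $O(h^{-n})$ and error $O((rh)^m)$, for any fixed $m$. Therefore $s_j(\Op(a))\leq C_NM(r^n/j)^N$. Now compare the sum defining $L$ with an integral.
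\end{proof}

\subsection{A determinant at scale $r$}

Put
$$a_z(\xi)=\Big(\frac{1+|\xi|^2}{z^2+|\xi|^2}\Big)^\mu-1 .$$
Fix a radial $\psi\in C_c^\infty$ with $0\leq\psi\leq1$. We take it equal to $1$ on a ball so large that $b_z=(1-\psi)a_z$ is holomorphic in $|z|<4$ and satisfies $|b_z|\leq\frac12$ there. Note that $b_{-z}=b_z$ and $b_1=0$. Set
$$\B(z)=1+\Op(b_z),\qquad K(z)=z^{-1}\Z_Y(z)-\B(z).$$
Then
\begin{equation}\label{Kz}
K(z)=\Op(\psi a_z)\quad(\re z>0),\qquad K(z)-K(-z)=2z^{-1}[\cosh(z|x|)].
\end{equation}

For $\re z>0$ the kernel of $K(z)$ is $\check\psi*(k_z/z-k_1)$. Away from $z=0$, all its derivatives stay bounded up to the imaginary axis. With \eqref{Kz}, this shows that $K$ is locally bounded in trace norm on $0<|z|<4$. By Cauchy's formula, $\A_Y\B^{-1}-1$ is holomorphic in trace norm on $|z|<4$. We may therefore define the holomorphic function
$$D_r(z)=\det\big(\A_Y(z)\B(z)^{-1}\big)=z\det\big(1+K(z)\B(z)^{-1}\big).$$
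Its zeros are the resonances of $X$ divided by $r$, or the even ones if we work on $\W^+$. The product $D_r\M_Y$ is holomorphic, and
\begin{equation}\label{values}
D_r(1)=1,\qquad D_r(-1)=-\det(1-2\Ch_r),\quad\text{where }\Ch_r=[\cosh|x|].
\end{equation}

\begin{prop}\label{upper}
For $|z|\leq2$, both $\log|D_r|$ and $\log|D_r\M_Y|$ are at most $C_nr^{n^*}$. For $|z-1|\leq\frac12$ we have $\log|D_r|\leq C_nr^n$.
\end{prop}

\begin{proof}
Since $\|\B^{-1}\|\leq2$, we have $|D_r|+|D_r\M_Y|\leq Cr^ne^{2L(K(z))}$. For $\re z>0$ we have $|z^2+|\xi|^2|\geq(\re z)^2$. Lemma \ref{sv}b) thus gives the second claim. On the circle $|z|=3$, Lemma \ref{sv} and \eqref{Kz} give
$$L(K(z))\leq Cr^n|\re z|^{-1/2}+Cr^{n^*}.$$
This is integrable over the circle, and the first claim follows by subharmonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}b)]
If $X$ is a point then $\M_X=1$. Otherwise we may assume that $\diam X=1$ and $X\subset B_1$. Apply the Poisson--Jensen formula to $D_r$ on $|z|\leq2$ at the point $z=1$. It shows that both the number of zeros in $|z|\leq1$ and the mean of $\log^+|1/D_r|$ over $|z|=2$ are $O(r^{n^*})$.

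Since $\M_X(rz)=\M_Y(z)$, the same bound holds for $N_X(r)$ and for the mean of $\log^+|\M_X|$ over $|R|=2r$. Finally, $N_X(s)=0$ for $s<c_n$, and $T(r,\M_X)$ increases with $r$.
\end{proof}

\section{The resonances of a symmetric convex body}\label{s5}

\begin{thm}\label{lower}
Let $n\geq2$ and let $X=-X\subset\R^n$ be a convex body. For all large $r$, it has at least $c_Xr^{n^*}$ even resonances in $|R|\leq r$, counted with multiplicity.
\end{thm}

In this section $B_\kappa\subset X\subset B_1$ with $\kappa>0$, and constants may depend on $X$. Both $\Ch_r$ and $D_r$ are formed on $\W^+(rX)$. The operator $\Ch_r$ is self-adjoint.

Write $\La u(\xi)=\langle u,e^{x\cdot\xi}\rangle$. Consider
$$G_\alpha(x)=\frac1{\Gamma(\alpha+1)}\int_{B_1}e^{x\cdot\xi}(1-|\xi|^2)^\alpha d\xi=\pi^{n/2}\sum_{k\geq0}\frac{(|x|/2)^{2k}}{k!\,\Gamma(k+\alpha+1+\frac n2)} .$$
The series is entire in $\alpha$, and $G_{-\mu}=\pi^{(n-1)/2}\cosh|x|$. Let $h$ be a compactly supported distribution such that $\La h$ vanishes to order $n$ on $S^{n-1}$. Continuation in $\alpha$ gives
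\begin{equation}\label{ball}
\langle h,\cosh|x|\rangle=\alpha_n\int_{B_1}\La h(\xi)\,(1-|\xi|^2)^{-\mu}d\xi,\qquad\alpha_n=\frac{\pi^{(1-n)/2}}{\Gamma(1-\mu)} .
\end{equation}
Here $\alpha_n=0$ exactly when $n$ is odd. In that case the relation $(1-\Delta)G_\alpha=(\alpha+1)G_{\alpha+1}$ gives, with some $c\neq0$,
\begin{equation}\label{sphere}
(1-\Delta)^{\mu-1}\cosh|x|=c\int_{S^{n-1}}e^{x\cdot\omega}d\omega,\qquad(1-\Delta)^\mu\cosh|x|=0 .
\end{equation}

\subsection{Excluding cancellation}

Let $\lambda_1(\rho)\geq\lambda_2(\rho)\geq\dots$ be the positive eigenvalues of $\Ch_\rho$.

\begin{lem}\label{mono}
For $0<h\leq1\leq\rho$ we have $\lambda_j(\rho+h)\geq\big(1+c(h/\rho)^{2n+2}\big)\lambda_j(\rho)$.
\end{lem}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the sphere of radius $\delta=\kappa h/(n+1)$. The radial function $\La\sigma$ increases from $1$ at the origin to a value $s_1<2$ on $S^{n-1}$. Define
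$$p(s)=\begin{cases}1+3^{-n-1}(s-1)(s_1-s)^n,&\alpha_n>0,\\ 1-3^{-n-1}(s_1-s)^n,&\alpha_n\leq0,\end{cases}$$
and let $\tau=p(\sigma)$, with powers taken under convolution. The map $u\mapsto\tau*u$ is injective from $\W^+(\rho X)$ to $\W^+((\rho+h)X)$.

The polynomial $p^2-1$ vanishes to order $n$ at $s_1$, and $\alpha_n(p^2-1)\geq0$ on $[1,s_1]$. As $u$ is even, $(\Ch_\rho u,u)=\langle u*\bar u,\cosh|x|\rangle$. So \eqref{ball} gives
$$(\Ch_{\rho+h}\,\tau*u,\tau*u)-(\Ch_\rho u,u)=\alpha_n\int_{B_1}\frac{\big(p(\La\sigma)^2-1\big)|\La u|^2}{(1-|\xi|^2)^\mu}\,d\xi\geq0 .$$

On $[-1,1]$ we have $0\leq p(s)\leq1-c(1-s)^{n+1}$. Moreover $1-\hat\sigma(\xi)\geq c\min(1,\delta|\xi|)^2$. By \eqref{point}, at most half of $\|u\|^2$ comes from frequencies $|\xi|\leq c/\rho$. Hence
$$\|\tau*u\|^2\leq\big(1-c(h/\rho)^{2n+2}\big)\|u\|^2 .$$
The min-max principle completes the proof.
\end{proof}

Put $\Sigma(r)=\sum_j\log^+s_j(\Ch_r)$.

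\begin{cor}\label{good}
For every large $r$ there is $\rho\in[r-1,r]$ such that
$$\log|D_\rho(-1)|\geq\Sigma(\rho)-Cr^{n^*-1}\log r .$$
\end{cor}

\begin{proof}
By Lemma \ref{sv}a) there is an integer $J\leq Cr^{n^*-1}$ such that $\sum_{j>J}s_j(\Ch_\rho)\leq\frac18$ for $1\leq\rho\leq r$. Consider the $J+1$ points $\rho_i=r-i/J$, $0\leq i\leq J$. By Lemma \ref{mono}, for a large constant $A$, each $\lambda_j$ is within $r^{-A}$ of $\frac12$ at no more than one of them. So at some $\rho=\rho_i$ no eigenvalue is that close to $\frac12$.

Now use \eqref{values}. Eigenvalues with $|\lambda|\geq1$ satisfy $|1-2\lambda|\geq|\lambda|$. At most $J$ others contribute a factor of at least $r^{-A}$ each, and the remaining factors have product at least $\frac34$.
\end{proof}

\subsection{Large eigenvalues}

\begin{lem}\label{even}
If $n$ is even, then $\Sigma(r)\geq cr^{n+1}$ for large $r$.
\end{lem}

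\begin{proof}
Fix a nonzero radial $\varphi\in C_c^\infty(B_\kappa)$ with $\varphi\geq0$. Let $x_0=(\kappa r/2,0,\dots,0)$ and $N=\lfloor\epsilon r\rfloor$. For small $\epsilon$, the distributions
$$u=(1-\Delta)^n\varphi*m,\qquad m=\sum_{\beta\in\{0,\dots,N\}^n}c_\beta(\delta_{x_0+\beta}+\delta_{-x_0-\beta}),$$
lie in $\W^+(rX)$, and $\|u\|\leq C\sum|c_\beta|$. By \eqref{ball},
$$|(\Ch_ru,u)|\geq c\|\La m\|^2_{L^2(Q)},\qquad Q=[\tfrac1{4n},\tfrac1{2n}]^n .$$

Let $P(y)=\sum c_\beta y^\beta$. On $Q$ we have $\La m=e^{x_0\cdot\xi}P(e^{\xi_1},\dots,e^{\xi_n})+O(\sum|c_\beta|)$. Expansion in Legendre polynomials shows that $\sum|c_\beta|$ is at most $C^{N+1}$ times the $L^2$ norm of $P$ on a fixed cube. Thus
$$\|\La m\|_{L^2(Q)}\geq\big(e^{\kappa r/(8n)}C^{-N-1}-C\big)\sum|c_\beta| .$$
For small $\epsilon$ we obtain $\|\Ch_ru\|\geq e^{cr}\|u\|$ on a space of dimension $(N+1)^n$.
\end{proof}

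In odd dimensions the value of the constant matters.

\begin{lem}\label{odd}
If $n\geq3$ is odd, then $\liminf_{r\to\infty}r^{-n}\Sigma(r)\geq\mu\,\omega_{n-1}(2\pi)^{1-n}\vol(X)$.
\end{lem}

\begin{proof}
For even $f\in L^2(S^{n-1})$ put $Ef(x)=\int e^{x\cdot\omega}f\,d\omega$ and $Hf(x)=\int e^{ix\cdot\omega}f\,d\omega$. For $t$ less than the inradius, let $X_t=\{x:x+B_t\subset X\}$. This is a symmetric convex body. Set
$$m(t)=\tfrac12\,\omega_{n-1}(2\pi)^{1-n}\vol_{n-1}(\partial X_t).$$

\emph{Step 1.} We claim that $\|Hf\|_{L^2(rX_t)}\geq\|f\|$ on a space of dimension $(m(t)-o(1))r^{n-1}$. Take an even smooth function $0\leq\chi\leq1$ which is positive exactly in the interior of $X_t$. The form $\int\chi(x/r)|Hf|^2dx$ has kernel $r^n\hat\chi(r(\omega-\omega'))$. This is $r$ times a semiclassical pseudodifferential operator on the sphere, with parameter $1/r$ and principal symbol
$$(2\pi)^{n-1}\int_\R\chi(\eta+s\omega)\,ds,\qquad\eta\perp\omega .$$
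By Cauchy's projection formula, the symbol is positive on a set of volume $\omega_{n-1}\vol_{n-1}(\partial X_t)$. The claim follows from the semiclassical Weyl law on $S^{n-1}/\{\pm1\}$.

\emph{Step 2.} On spherical harmonics of degree $l$, the operators $E$ and $H$ act by the radial factors $(2\pi)^{n/2}\rho^{1-n/2}I_p(\rho)$ and $(2\pi)^{n/2}i^l\rho^{1-n/2}J_p(\rho)$, where $p=l+\frac n2-1$. We use the classical transmutation identity
$$J_p(\rho)=I_p(\rho)-\rho\int_0^\rho\frac{J_1(\sqrt{\rho^2-s^2})}{\sqrt{\rho^2-s^2}}\,I_p(s)\,ds .$$
Indeed, the right side is $\partial_\rho\int_0^\rho J_0(\sqrt{\rho^2-s^2})I_p(s)\,ds$, and both sides have Laplace transform $(\lambda+\sqrt{\lambda^2+1})^{-p}/\sqrt{\lambda^2+1}$.

The kernel does not depend on $p$, and $|J_1(s)/s|\leq\frac12$. Let $U$ be the unitary map which multiplies harmonics of degree $l$ by $i^{-l}$. Then
$$|HUf(\rho\theta)|\leq|Ef(\rho\theta)|+\rho\int_0^\rho|Ef(s\theta)|\,ds .$$
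For $s\leq1$ we have $|Ef(s\theta)|\leq C\|Ef\|_{L^2(B_2)}$, because $\Delta Ef=Ef$. It follows that $\|HUf\|_{L^2(rX_t)}\leq r^C\|Ef\|_{L^2(rX_t)}$ for large $r$.

\emph{Step 3.} Averaging over spheres of radius $tr$ multiplies $Ef$ by a constant $e^{tr+O(\log r)}$. Therefore $\|Ef\|_{L^2(rX)}\geq e^{tr-O(\log r)}\|Ef\|_{L^2(rX_t)}$. Let $e_j$ be the singular values of $E$ as a map into $L^2(rX)$. By Steps 1 and 2, at least $(m(t)-o(1))r^{n-1}$ of them exceed $e^{(t-o(1))r}$.

We integrate in $t$, using Fatou's lemma and $\int\vol_{n-1}(\partial X_t)\,dt=\vol(X)$. This gives an integer $N=O(r^{n-1})$ such that
$$\sum_{j\leq N}\log e_j\geq\big(\tfrac12\,\omega_{n-1}(2\pi)^{1-n}\vol(X)-o(1)\big)r^n .$$

\emph{Step 4.} Choose real, even, orthonormal $g_1,\dots,g_N\in L^2(rX)$ such that the functions $\La g_j|_{S^{n-1}}$ are orthogonal with norms $e_j$. With $\varphi$ as in Lemma \ref{even}, put
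$$u_{jk}=(1-\Delta)^k\varphi*g_j\in\W^+((r+1)X),\qquad0\leq k<\mu .$$
These vectors have bounded norms. By \eqref{sphere}, the entry $(\Ch_{r+1}u_{jk},u_{j'k'})$ vanishes if $k+k'\geq\mu$. If $k+k'=\mu-1$, it equals $c'e_j^2\delta_{jj'}$ with $c'\neq0$.

The determinant of this matrix thus has modulus $\prod_j|c'e_j^2|^\mu$. On the other hand, this modulus is at most $\prod_{j\leq\mu N}s_j(\Ch_{r+1})\prod_{j,k}\|u_{jk}\|^2$. Hence $\Sigma(r+1)\geq2\mu\sum_{j\leq N}\log e_j-CN$.
\end{proof}

\subsection{Counting the zeros}

For odd $n$ we also need a limit theorem of Szeg\H{o} type.

\begin{lem}\label{szego}
Let $n$ be odd. There is a holomorphic function $h$ on $|z|<4$ such that $r^{-n}\log D_r(z)\to h(z)$ for real $z$ near $1$, and
$$|h(-1)|=\tfrac12\,\mu\,\omega_n(2\pi)^{1-n}\vol(X).$$
\end{lem}

\begin{proof}
Define $f_\xi\in\W^+(rX)$ by $(u,f_\xi)=\hat u(\xi)$. Then $\|f_\xi\|^2\leq Cr^n$ locally uniformly in $\xi$, and
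$$\Op(a)=(2\pi)^{-n}\int a(\xi)\widehat k_1(\xi)\,(\cdot,f_\xi)f_\xi\,d\xi$$
for compactly supported $a$. Let $\chi_r$ be an even cut-off which equals $1$ near $rX$, is supported within distance $1$ of $rX$, and has uniformly bounded derivatives. Then $f_\xi$ is the projection of $(n!\,\omega_n)^{-1}(1-\Delta)^\mu(\chi_r\cos(x\cdot\xi))$. Since $\mu$ is an integer, $f_\xi$ differs by $O(r^{(n-1)/2})$ from
$$g_\xi=\widehat k_1(\xi)^{-1}1_{rX}\cos(x\cdot\xi).$$

The Fourier transform of $g_\xi$ concentrates at $\pm\xi$. For $\xi\neq0$ and bounded, continuous, even $a$, we therefore have
$$\|f_\xi\|^2\sim\frac{r^n\vol(X)}{2\widehat k_1(\xi)},\qquad\Op(a)f_\xi=a(\xi)f_\xi+o(r^{n/2}).$$

For $z$ near $1$ we have $|a_z|\leq\frac12$, and
$$\log\frac{D_r(z)}z=\int_0^1\operatorname{tr}\Big(\big(1+\Op(b_z+t\psi a_z)\big)^{-1}\Op(\psi a_z)\Big)dt .$$
By dominated convergence the required limit is
$$h(z)=\frac{\vol(X)}{2(2\pi)^n}\int_{B_\Lambda}\log\frac{1+a_z}{1+b_z}\,d\xi,$$
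where $\Lambda>4$ and $\supp\psi\subset B_\Lambda$. For $z>0$,
$$\int_{B_\Lambda}\log(z^2+|\xi|^2)\,d\xi=\omega_n\Lambda^n\log(z^2+\Lambda^2)-2\omega_n\int_0^\Lambda\frac{t^{n+1}dt}{z^2+t^2} .$$
Polynomial division shows that this is $(-1)^{\mu+1}\pi\omega_nz^n$ plus an even function holomorphic in $|z|<4$. The other terms of $h$ are even and holomorphic there. Since $h(1)=0$, the value of $|h(-1)|$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that the theorem fails. By Corollary \ref{good} there are $\rho_k\to\infty$ such that $D_{\rho_k}$ has $o(\rho_k^{n^*})$ zeros in $|z|<2$, while $\log|D_{\rho_k}(-1)|\geq\Sigma(\rho_k)-o(\rho_k^{n^*})$.

The subharmonic functions $v_k=\rho_k^{-n^*}\log|D_{\rho_k}|$ are uniformly bounded above on this disc and vanish at $1$. By \cite[Theorem 4.1.9]{H}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$, with $\limsup v_k\leq v$ at every point. The total mass of $\Delta v_k$ tends to zero, so $v$ is harmonic.

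Let $n$ be even. Then $v(1)\geq0$, and $v\leq0$ near $1$ by Proposition \ref{upper}. Hence $v\equiv0$. But Lemma \ref{even} gives $v(-1)>0$.

Let $n$ be odd. The $v_k$ are harmonic in a fixed disc about $1$ on which $|a_z|\leq\frac12$, so they converge pointwise there. By Lemma \ref{szego} and real analyticity, $v=h$ on $(-2,2)$. Comparing $h(-1)$ with Lemma \ref{odd} gives $\omega_n\geq2\omega_{n-1}$. This is false, since the unit ball has smaller volume than its circumscribed cylinder.
\end{proof}

\section{The poles of the magnitude function for generic bodies}\label{s6}

\subsection{A Hadamard formula}

Let $X\in\K$ and $R\neq0$. Let $d$ be a smooth defining function for $X$, positive inside and equal to the signed distance near $\partial X$. Write $\chi_+^\alpha(t)=t_+^\alpha/\Gamma(\alpha+1)$, continued analytically in $\alpha$.

We use the regularity theorem of H\"ormander and Grubb \cite[Theorem 2]{Gr}. Let $P$ be a classical elliptic pseudodifferential operator whose type and factorization index both equal $\mu_0$. If $u\in\dot H^s(X)$ for some $s>\mu_0-\frac12$, and $Pu|_{X^\circ}$ is smooth up to the boundary, then $u\in\mathcal E_{\mu_0}(X)$. This means that $u$ is a finite sum of terms $f_j\chi_+^{\mu_0+j}(d)$ with integers $j\geq0$ and smooth $f_j$.

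After a cut-off, convolution with $k_R$ has symbol $\sim\sum_jc_j|\xi|^{-2\mu-2j}$, with $c_0=n!\,\omega_nR$. So the theorem applies with $\mu_0=-\mu$. If $u\in\W(X)$ and $k_R*u$ is constant on $X$, it gives
$$u=f\chi_+^{-\mu}(d)+u_1,\qquad u_1\in\dot H^{1-\mu}(X),$$
with smooth $f$. Put $\gamma u=f|_{\partial X}$. If $\gamma u=0$, then $u\in\dot H^{1-\mu}(X)$. Hence
\begin{equation}\label{der}
\gamma u=0\quad\Longrightarrow\quad\partial_1u,\dots,\partial_nu\in\ker\Z_X(R).
\end{equation}

Let $q(u,v)=\langle k_R*u,v\rangle$, a symmetric bilinear form, and let $q'=\partial_Rq$. For a smooth vector field $V$, let $\beta_V$ be the derivative at $t=0$ of the corresponding form of $\Z_{\mathrm{id}+tV}(R)$. Its kernel is $(V(x)-V(y))\cdot\nabla k_R(x-y)$.

\begin{lem}\label{had}
Let $u,v\in\W(X)$, and suppose that $k_R*u$ and $k_R*v$ are constant on $X$. With $\nu$ the outer normal,
$$\beta_V(u,v)=-n!\,\omega_nR\int_{\partial X}\gamma u\,\gamma v\;V\cdot\nu\,dS .$$
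\end{lem}

\begin{proof}
For $\tau\neq0$, the Fourier transform of $\chi_+^{-\mu}$ is $(i\tau)^{\mu-1}$, and $|\tau|^{-2\mu}(i\tau)^{\mu-1}=-(-i\tau)^{-\mu-1}$. The symbol calculus for conormal distributions \cite[Section 18.2]{H} therefore gives
\begin{equation}\label{pot}
k_R*u=\mathrm{const}-n!\,\omega_nR\,f\chi_+^\mu(-d)+\phi,\qquad\phi\in H^{\mu+1}_{\rm loc},\quad\phi|_X=0 .
\end{equation}
If the singular supports of two distributions $\tilde u,v$ do not meet in $\supp V$, then
\begin{equation}\label{split}
\beta_V(\tilde u,v)=\langle\tilde u,V\cdot\nabla k_R*v\rangle+\langle v,V\cdot\nabla k_R*\tilde u\rangle .
\end{equation}
This proves the lemma when $\supp V$ avoids $\partial X$. By a partition of unity we may thus assume that $a\cdot\nabla d>0$ on $\supp V$ for a fixed vector $a$.

Take $\tilde u=u(\cdot-\epsilon a)$ and let $\epsilon\downarrow0$. The left side of \eqref{split} tends to $\beta_V(u,v)$, by Lemma \ref{hol} on a larger ball. The first term on the right vanishes, because near $\supp V$ the support of $\tilde u$ lies in the interior of $X$.

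In the second term, insert \eqref{pot} and $v=g\chi_+^{-\mu}(d)+v_1$. Consider any pairing other than that of the two most singular terms. It converges in $H^{-\mu}\times H^\mu$ or in $H^{1-\mu}\times H^{\mu-1}$. Its limit is zero, since the two factors are then supported on opposite sides of $\partial X$. There remains
$$n!\,\omega_nR\,\big\langle g\chi_+^{-\mu}(d),\;V\cdot\big(f\,\nabla d\,\chi_+^{\mu-1}(-d)\big)(\cdot-\epsilon a)\big\rangle .$$

Use boundary normal coordinates $(y,t)$ with $t=d$. Then $-d(x-\epsilon a)$ is $\eta-t$ times a factor tending smoothly to $1$, where $0<\eta=\eta_\epsilon(y)\to0$. For smooth $\theta$, the substitution $t=\eta s$ and the identity $\chi_+^{-\mu}*\chi_+^{\mu-1}=\chi_+^0$ give
$$\int\chi_+^{-\mu}(t)\chi_+^{\mu-1}(\eta-t)\theta(t)\,dt\longrightarrow\theta(0).$$
Since $\nabla d=-\nu$ on $\partial X$, the lemma follows.
\end{proof}

\subsection{From resonances to poles}

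\begin{prop}\label{generic}
Let $n\geq2$. For generic $X\in\K$, every resonance has multiplicity one and is a pole of $\M_X$. For generic $X\in\K^+$, the same holds for the even resonances.
\end{prop}

\begin{proof}
We give the proof for $\K^+$. For $\K$, omit all references to parity and use the full kernel in place of both $\mathsf N^+$ and $\mathsf N^-$ below.

Fix $r$ and a nonempty open set $\mathcal U\subset\K^+$. It suffices to find a nonempty open subset on which the assertion holds for $|R|<r$. Nearby bodies are images of each other under odd maps close to the identity. So by \eqref{F} and Hurwitz's theorem the resonances vary continuously. After increasing $r$ and shrinking $\mathcal U$, their total multiplicity in $|R|<r$ is constant, and none lies on $|R|=r$.

Next restrict to a neighbourhood of a body for which the number of distinct resonances in this disc is maximal. There they are continuous functions $R_i(X)$ of constant multiplicity. By the argument principle they are analytic along analytic families. Shrink $\mathcal U$ once more, so that the even and odd parts of each $\ker\Z_X(R_i)$ have minimal, hence constant, dimension. These spaces then also vary analytically. Fix $X\in\mathcal U$ and $R=R_i(X)$, and denote them by $\mathsf N^\pm$.

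\emph{Step 1: simplicity.} Let $V$ be odd and $u\in\mathsf N^\pm$. Extend $u$ to an analytic family $u_t$ of null vectors for the deformation $\mathrm{id}+tV$. Differentiating at $t=0$ gives, for all $v$,
\begin{equation}\label{var}
\beta_V(u,v)+\dot R\,q'(u,v)+q(\dot u,v)=0 .
\end{equation}
Take $v=u$, so that the last term vanishes. As $V\cdot\nu$ is an arbitrary even function, Lemma \ref{had} shows that $q'(u,u)=0$ implies $\gamma u=0$. Every quadratic form on a two-dimensional complex space has a nontrivial zero. So $\gamma$ has rank at most one on each of $\mathsf N^+$ and $\mathsf N^-$.

Suppose that $\gamma u=0$ for some nonzero $u\in\mathsf N^+\cup\mathsf N^-$. These spaces are finite-dimensional, so we can choose such a $u$ for which $\hat u$ vanishes to the highest order at $0$. By \eqref{der}, $\partial_1u$ and $\partial_2u$ are null vectors of equal parity. A nontrivial combination of them is then annihilated by $\gamma$. It is nonzero and its Fourier transform vanishes to higher order, a contradiction.

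Thus $\dim\mathsf N^\pm\leq1$, and every nonzero $u\in\mathsf N^\pm$ has $\gamma u\neq0$ and $q'(u,u)\neq0$. If $\mathsf N^+=\C u\neq0$, then $R$ is an even resonance of multiplicity one, and the residue of $\M_X$ there is $\langle u,1\rangle^2/q'(u,u)$.

\emph{Step 2: the residue.} The condition $\langle u,1\rangle\neq0$ is open, and it remains to show that it is dense. Suppose that $\langle u,1\rangle=0$ on an open set of bodies. By polynomial approximation, this set contains a body $X$ for which an even polynomial $p$ vanishes on $\partial X$ with nonzero gradient.

By the Fredholm alternative there is a unique $w\in\W^+(X)$ such that
\begin{equation}\label{w}
q(w,\cdot)=\langle\cdot,1\rangle,\qquad q'(u,w)=0 .
\end{equation}
In particular $k_R*w=1$ on $X$. Take $v=w$ in \eqref{var}. Since $\langle\dot u,1\rangle=0$, we obtain $\beta_V(u,w)=0$ for all odd $V$. Hence $\gamma u\,\gamma w=0$, and the interior $O\subset\partial X$ of the zero set of $\gamma w$ is nonempty.

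We show that $O=\partial X$ by the familiar device of deriving analyticity from analytic dependence on a parameter. Let $\Psi_t$ be the flow of one of the odd vector fields $(\partial_ip)\partial_j-(\partial_jp)\partial_i$. It preserves $X$. The family $\Z_{\Psi_t}(R)$ is analytic in $t$ by Lemma \ref{hol}, and so is its one-dimensional even kernel. The distribution $w_t=(\Psi_{-t})_*w$ solves the corresponding system \eqref{w}. This system is injective with closed range, so locally it has an analytic left inverse. Thus $w_t$ is analytic in $t$.

For odd $V$, evaluate the bilinear form of $\Z_{\Psi_t\circ(\mathrm{id}+sV)}(R)$ on $(w_t,w_t)$ and differentiate at $s=0$. The result is $\beta_{(\Psi_t)_*V}(w,w)$, which is therefore analytic in $t\in\R$. If $V\cdot\nu$ has compact support in $O$, then by Lemma \ref{had} this function vanishes for small $t$, and hence for all $t$. So $\gamma w=0$ on $\Psi_t(O)$, and $O$ is invariant under all these flows. Their generators span the tangent spaces of the connected manifold $\partial X$. Hence $O=\partial X$.

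By \eqref{der}, $\partial_1w$ and $\partial_2w$ now belong to $\mathsf N^-$. They are linearly independent, because $w$ is nonzero and has compact support. This contradicts $\dim\mathsf N^-\leq1$.
\end{proof}

Theorem \ref{lower} and Proposition \ref{generic} prove Theorem \ref{main}d).

\subsection{Bodies without symmetry}

Given $X\in\K$, choose a diffeomorphism $\Phi$ of $\R^n$ with $\Phi(B_1)=X$ which preserves every ray from the origin and is the identity near $0$ and near infinity. Then $\Phi_t=(1-t)\,\mathrm{id}+t\Phi$ is a diffeomorphism for $0\leq t\leq1$.

We work on $\W(B_1)$ and let $t$ range over a small complex neighbourhood $\Omega$ of $[0,1]$. We choose $\Omega$ so that $\Z_{\Phi_t}(1)$ and $\A_{\Phi_t}(0)$ have uniformly bounded inverses, and so that $\re\,(\Phi_tx-\Phi_ty)^2\geq c|x-y|^2$.

\begin{lem}\label{complex}
For every $\epsilon>0$ and $r\geq2$, the family $\Z_{\Phi_t}$ has at most $C_\epsilon r^{n^*+\epsilon}$ resonances in $|R|\leq r$, uniformly in $t\in\Omega$.
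\end{lem}

\begin{proof}
We use a dyadic decomposition into blocks of low rank, as in the fast multipole method. Write $d=d_{\Phi_t}$ and $S=\sinh d-R^{-1}\sinh(Rd)$, where $|R|\leq3r$. Then
$$R^{-1}\Z_{\Phi_t}(R)=\Z_{\Phi_t}(1)+[S]+[R^{-1}\cosh(Rd)-\cosh d].$$

Take $\theta\in C_c^\infty$ with $\sum_{m\in\mathbb Z^n}\theta(x-m)=1$, and a large constant $A$. For dyadic $\ell\leq1$ put
$$\zeta_\ell(x,y)=\sum_{|m-m'|\leq A}\theta(x/\ell-m)\,\theta(y/\ell-m').$$
Near $B_1\times B_1$ we have $\zeta_1=1$. There $\zeta_\ell-\zeta_{\ell/2}$ is a sum of $O(\ell^{-n})$ products $\theta_1(x)\theta_2(y)$ of bump functions at scale $\ell$, whose supports are at distance comparable to $A\ell$.

For $\ell\leq1/r$, the derivatives of order $j$ of $(\zeta_\ell-\zeta_{\ell/2})S$ are $O(r^2\ell^{3-j})$. Schur's test and interpolation bound the norm of this piece by $Cr^2\ell^{3+n-2\mu}=Cr^2\ell^2$. Choose a dyadic $\ell_0$ comparable to a small multiple of $1/r$. Then
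$$\tilde\B(R)=\Z_{\Phi_t}(1)+[\zeta_{\ell_0}S]$$
has a uniformly bounded inverse.

The remainder $\tilde K(R)=R^{-1}\Z_{\Phi_t}(R)-\tilde\B(R)$ has a smooth kernel. It vanishes at $R=1$, and its only pole is a simple one of rank one at $0$. Hence $\tilde D(R)=R\det(1+\tilde K\tilde\B^{-1})$ is holomorphic on $|R|\leq3r$, equals $1$ at $R=1$, and vanishes at the resonances.

Let $|R|=3r$. Since $A$ is large, Lemma \ref{rank} applies to both terms of $S$ on each block of scale $\ell>\ell_0$. We use complex balls of radius comparable to $\ell$ about the images of the supports under $\Phi_t$, and $M=e^{Cr\ell}$. Passing to operator norms costs a power of $r$. So by \eqref{tail} the block contributes at most $C(r\ell+\log r)^{n^*}$ to $L(\tilde K)$. The $\cosh$ terms are entire and contribute $Cr^{n^*}$ in the same way. Therefore
$$L(\tilde K)\leq C\sum_{\ell_0<\ell\leq1}\ell^{-n}(r\ell+\log r)^{n^*}\leq Cr^{n^*}(\log r)^{n^*+1}.$$
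The Poisson--Jensen formula for $\tilde D$ at $R=1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}c)]
Let $\mathcal N_X(r)=\sum\log^+(r/|R_j|)$, summed over the resonances of $X$. It depends continuously on $X\in\K$. So for $M>0$ and $0<\rho<n^*$ the set
$$\mathcal F_{M,\rho}=\{X\in\K:\mathcal N_X(r)\leq Mr^\rho\text{ for all }r\geq1\}$$
is closed. By part b) and Proposition \ref{generic}, it suffices to show that it has no interior point.

Suppose that $X$ is one, and take $\Phi_t$ as above. By Jensen's formula, the corresponding sum for $\Z_{\Phi_t}$ is
$$\mathcal N(t,r)=\frac1{2\pi}\int_0^{2\pi}\log|F_{\Phi_t}(re^{i\theta})|\,d\theta .$$
It is at most $Mr^\rho$ for $t$ in a real interval $I$ near $1$. It is at most $C_\epsilon r^{n^*+\epsilon}$ on $\Omega$, by Lemma \ref{complex} and the absence of resonances near $0$.

Choose a Jordan domain $\Omega'\Subset\Omega$ which contains $0$ and whose boundary contains a subinterval of $I$. Let $\eta\not\equiv0$ be harmonic in $\Omega'$, with continuous boundary values in $[0,1]$ that vanish outside $I$. Then $\eta(0)>0$. Take $g$ holomorphic in $\Omega'$ with
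$$\re g=\frac{1-\eta}{n^*+\epsilon}+\frac\eta\rho .$$

For $s\geq1$, the function $t\mapsto\mathcal N(t,s^{\re g(t)})$ is the mean over $\theta$ of $\log|F_{\Phi_t}(s^{g(t)}e^{i\theta})|$. It is therefore subharmonic, and its boundary values are at most $Cs$. Hence $\mathcal N_{B_1}(s^{\re g(0)})\leq Cs$. For small $\epsilon$ we have $\re g(0)>1/n^*$. This contradicts Theorem \ref{lower} for the ball.
\end{proof}

\section{A remark about finer asymptotics}

Theorem \ref{main} determines the exponent, but it does not give an asymptotic formula for $N_X$. Without central symmetry, our lower bound is $r^{n^*-\epsilon}$ along a sequence of radii.

\begin{problem}
For generic $X\in\K$, does $r^{-n^*}N_X(r)$ converge to a positive limit? If so, which invariant of $X$ is this limit?
\end{problem}

\end{document}
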